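\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\newcommand{\ta}{\operatorname{tree-\alpha}}
\newcommand{\tp}{\mathrm{tree}\text{-}\pi}
\newcommand{\bp}{\mathrm{branch}\text{-}\pi}
\newcommand{\bdeg}{\operatorname{bdeg}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
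\newcommand{\cS}{\mathcal{S}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title[Induced packing treewidth and bicliques]{Induced packing treewidth and bicliques:\\ polynomial bounds and a dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nikabadi and Rzążewski showed that $K_{a,a}$-free graphs of induced $P_t$-packing treewidth at most $k$ have bounded tree-independence number. Their bound rests on repeated applications of Ramsey's theorem. We determine the best possible bound up to a constant factor in the exponent, and we find all finite families that can take the place of the path.

\begin{itemize}[leftmargin=6mm,itemsep=1mm]
\item With $h=(k+1)\lfloor t/2\rfloor\ge2$, the optimal bound is $\binom{a+h}{a}^{\Theta(1)}$. It is $O(a^{h-1})$ for fixed $t,k$, and $O(k^a)$ for fixed $a,t$. In particular, the tree-independence number of $(P_t,K_{a,a})$-free graphs is polynomial in $a$, and it is $O(a)$ exactly when $t\le7$.

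\item Even when no biclique is excluded, the tree-independence number is within a factor $O((k+1)t^4)$ of the largest minimum degree of an induced bipartite subgraph. This holds also for induced $P_t$-packing branchwidth, and it improves the bounds of Niu and Wang for sim-width.

\item We characterize the finite families $\cH$ for which bounded induced $\cH$-packing treewidth and an excluded biclique force bounded tree-independence number. For all these families the bound is polynomial in each of $a$ and $k$.
\end{itemize}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
The \emph{tree-independence number} $\ta(G)$, due to Yolov~\cite{Yolov} and to Dallard, Milanič, and Štorgel~\cite{DMS}, is the least $m$ such that $G$ has a tree decomposition in which no bag contains an independent set of size $m+1$. An induced biclique $K_{a,a}$ forces $\ta(G)\ge a$. It is natural to ask in which classes bicliques are the only reason for $\ta$ to be large, and how strong the dependence is.

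Abrishami et al.~\cite{ABC} proved that bicliques are the only reason in classes of bounded induced matching treewidth. Hajebi and Spirkl~\cite{HS} proved the same for $P_t$-free graphs, confirming a conjecture of Dallard et al.~\cite{DKK}. Both settings are covered by a parameter of Nikabadi and Rzążewski~\cite{NR1}. For a family $\cH$, the \emph{induced $\cH$-packing treewidth} $\tp_{\cH}(G)$ is the least $k$ such that $G$ has a tree decomposition in which no bag meets $k+1$ pairwise anticomplete induced copies of members of $\cH$. Thus $\tp_{P_2}$ is induced matching treewidth, and $\tp_{P_t}(G)=0$ means that $G$ is $P_t$-free. Let
\[
\zeta(a,t,k)=\sup\{\ta(G)\mid G\text{ is $K_{a,a}$-free and }\tp_{P_t}(G)\le k\}.
\]

\begin{theorem}[Nikabadi and Rzążewski~\cite{NR2}]\label{thm:NR}
For all $a,t\ge1$ and $k\ge0$, the number $\zeta(a,t,k)$ is finite.
\end{theorem}

The proof uses the Ramsey-type lemmas of~\cite{HS} and yields no explicit estimate. As noted in~\cite{BGH}, the bounds of~\cite{HS} are at least exponential in $a$. Good bounds are known for short paths. Blažej et al.~\cite{BGH} proved $\zeta(a,5,0)\le4a-4$ for $a\ge2$. Alon, Milanič, and Rzążewski~\cite{AMR} proved $\zeta(a,2,k)=O_a(k^{3a^2+1})$, and showed that no bound is polynomial in $a$ and $k$ jointly. Niu and Wang~\cite{NW} lowered the exponent to $2a^2-2a$, and also proved $\zeta(a,2,k)=a^{O_k(1)}$. We know of no earlier bound polynomial in $a$ for $P_t$-free graphs with $t\ge6$.

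\subsection{Our results}
For $t\ge2$ and $k\ge0$, we write
\[
h=(k+1)\lfloor t/2\rfloor\qquad\text{and}\qquad\kappa=36(k+1)t^4 .
\]

\para{Excluding a biclique}
Our main result gives the order of $\log\zeta$ over the whole range of the parameters. The cases left out, namely $a=1$, $t=1$, and $h=1$, are trivial.

\begin{theorem}\label{thm:main}
Let $a,t\ge2$ and $k\ge0$ be such that $h\ge2$, and let $\zeta=\zeta(a,t,k)$.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=1mm]
\item We have $\zeta\le120\kappa^a$ and $\zeta\le480\kappa^2h^3\binom{a+h-1}{a}$.
\item For fixed $t$ and $k$, we have $\zeta=O(a^{h-1})$ and $\zeta=\Omega\bigl((a/\log a)^{(h-1)^2/(2h)}\bigr)$.
\item For fixed $a$ and $t$, we have $\zeta=O(k^a)$ and, if $a\ge3$, also $\zeta=\Omega\bigl((k/\log k)^{a/2}\bigr)$.
\item There are absolute constants $c,C>0$ such that $c\binom{a+h}{a}^{1/64}\le\zeta\le C\binom{a+h}{a}^{7}$.
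\end{enumerate}
\end{theorem}

For $t=2$, this replaces the exponents $2a^2-2a$ and $O_k(1)$ of~\cite{NW} by $a$ and $k$. For $k=0$, we also locate the point at which linear bounds stop.

\begin{corollary}\label{cor:Pt}
For fixed $t\ge4$, every $(P_t,K_{a,a})$-free graph has tree-independence number $O(a^{\lfloor t/2\rfloor-1})$. A bound of the form $O(a)$ holds if and only if $t\le7$.
\end{corollary}

\para{Bipartite degeneracy}
Let $\bdeg(G)$ be the largest minimum degree of a nonempty induced bipartite subgraph of $G$. This is a lower bound on $\ta(G)$, and our second result says that it is nearly tight. The result holds for the \emph{induced $P_t$-packing branchwidth} $\bp_{P_t}$ of~\cite{NR3}, defined in Section~\ref{sec:prelim}. We have $\bp_{P_t}\le\tp_{P_t}$~\cite[Lemma~2.6]{NR3}, and $\bp_{P_2}$ is sim-width.

\begin{theorem}\label{thm:linear}
Let $t\ge2$ and $k\ge0$. If $G$ has an edge and $\bp_{P_t}(G)\le k$, then
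\[
\bdeg(G)\le\ta(G)\le2160(k+1)t^4\cdot\bdeg(G).
\]
\end{theorem}

\para{Sim-width}
In~\cite{NR2}, the conclusion of Theorem~\ref{thm:NR} is proved separately for bounded sim-width. The next theorem contains both statements.

\begin{theorem}\label{thm:branch}
Let $a,t\ge2$ and $k\ge0$. Every $K_{a,a}$-free graph $G$ with $\bp_{P_t}(G)\le k$ satisfies
\[
\ta(G)\le\min\Bigl\{120\kappa^a,\ 480\kappa^2(3h)^3\tbinom{a+3h-1}{a}\Bigr\}.
\]
\end{theorem}

Thus $K_{a,a}$-free graphs of sim-width at most $s$ have tree-independence number $O_a((s+1)^a)$ and $O_s(a^{3s+2})$. The bound in~\cite{NW} is $O_a((s+1)^{2a^2-2a})$.

\para{Other families}
Let $\mathbb S$ be the class of \emph{subdivided multiclaws}, that is, forests in which each component has at most three leaves. Let $\mathbb L$ be the class of their line graphs. Every path lies in both classes.

\begin{theorem}\label{thm:dichotomy}
For a finite family $\cH$ of nonempty graphs, the following are equivalent.
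\begin{enumerate}[itemsep=1mm]
\item The $K_{2,2}$-free graphs $G$ with $\tp_{\cH}(G)\le1$ have bounded tree-independence number.
\item $\cH$ contains graphs $F_1\in\mathbb S$ and $F_2\in\mathbb L$, possibly equal, each of which has a component that is a path.
\item For some $C$, every graph $G$ with an edge satisfies $\ta(G)\le C(\tp_{\cH}(G)+1)\bdeg(G)$.
\item For some $C$, and all $a\ge2$ and $k\ge0$, every $K_{a,a}$-free graph $G$ with $\tp_{\cH}(G)\le k$ satisfies $\ta(G)\le\binom{a+k+1}{a}^C$.
\end{enumerate}
\end{theorem}

Along the way we obtain a polynomial bound in the main theorem of~\cite{HS}; see Corollary~\ref{cor:HS}.

\begin{remark}
The outline of our separator argument comes from~\cite{HS,NR2}: hit the paths that meet a bag, and then study short paths whose neighborhoods separate the graph. We replace the Ramsey-type lemmas used there by duality and random sampling. Linear programs with constraints on independent sets, followed by sampling from a dual solution, were applied to tree-independence number by Chudnovsky, Ajaykrishnan, and Lokshtanov~\cite{CAL}. Duality also appears in recent work of Tomon~\cite{Tomon} on degree-bounded graphs. Lemma~\ref{lem:embed} uses dependent random choice~\cite{FS} in the manner of Hunter, Milojević, Sudakov, and Tomon~\cite{HMST}; related counts of private neighbors appear in~\cite{BGH}. Our lower bounds are a biased version of the random construction in~\cite{AMR}.
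\end{remark}

\section{Preliminaries}\label{sec:prelim}

\para{Graphs}
Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. We identify vertex sets with the subgraphs they induce, and write $N[X]$ for the closed neighborhood of $X$. A graph is \emph{$H$-free} if it has no induced copy of $H$. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. A set is \emph{$B$-rooted} if it meets $B$. A set \emph{crosses} a partition if it meets at least two of its parts. A \emph{wall} is a hexagonal grid. Walls are bipartite, subcubic, and $K_{2,2}$-free, and a square wall on $n$ vertices has treewidth $\Omega(\sqrt n)$.

\para{Set systems}
A \emph{$b$-system} in $G$ is a family of nonempty subsets of $V(G)$ of size at most $b$. A \emph{hitting set} for it is a set that meets all its members. We use the symmetric Lovász Local Lemma~\cite{AS}: if each of finitely many events has probability at most $p$ and is mutually independent of all but at most $d$ of the others, and $ep(d+1)\le1$, then with positive probability none of them occurs.

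\para{Tree decompositions and balanced separators}
A \emph{weighting} of $G$ is a function $w\colon V(G)\to\mathbb R_{\ge0}$. A set is \emph{heavy} if its weight exceeds $w(G)/2$. A set $X$ is a \emph{balanced separator} if $G-X$ has no heavy component. The following two facts are standard; see~\cite[Lemma~7.19]{Cygan} and~\cite[Lemma~2.6]{DMS}.

\begin{lemma}\label{lem:bags}
Fix a tree decomposition of $G$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each weighting of $G$, some bag is a balanced separator.
\item Each nonempty $U\subseteq V(G)$ has a vertex $v$ such that $N[v]\cap U$ lies in a bag.
\end{enumerate}
\end{lemma}

\begin{lemma}[Chudnovsky, Hajebi, Lokshtanov, and Spirkl~{\cite[Lemma~7.1]{CHLS}}]\label{lem:sep}
Let $m\ge1$. If for every weighting of $G$ there is a balanced separator $Z$ with $\alpha(Z)\le m$, then $\ta(G)\le5m$.
\end{lemma}

We also need the Gyárfás path argument~\cite{Gy}, in the form recorded in~\cite{NR2}.

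\begin{lemma}\label{lem:gyarfas}
Every connected weighted graph has an induced path $P$ such that $N[P]$ is a balanced separator.
\end{lemma}

\para{Branch decompositions}
A \emph{branch decomposition} of $G$ is a tree whose leaves are the vertices of $G$ and whose other nodes have degree three. Each edge of the tree \emph{displays} a partition of $V(G)$ into two parts, called a cut. We define $\bp_{P_t}(G)$ as the least $k$ such that, in some branch decomposition, no displayed cut is crossed by $k+1$ pairwise anticomplete induced copies of $P_t$. It is $0$ if $|V(G)|\le1$. A weighted centroid of the tree gives the following.

\begin{lemma}\label{lem:centroid}
Fix a branch decomposition of $G$ and a weighting $w$ with $w(v)<w(G)/2$ for all $v$. Then $V(G)$ has a partition into sets $A_1,A_2,A_3$, none of them heavy, such that each cut $(A_i,V(G)\setminus A_i)$ is displayed.
\end{lemma}

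\para{Dense pairs}
Let $0<\eps\le1$ and $D\ge1$. An \emph{$(\eps,D)$-dense pair} in $G$ consists of disjoint nonempty independent sets $I$ and $J$ such that each vertex of $I$ has more than $\eps|J|+D$ neighbors in $J$, and each vertex of $J$ has more than $\eps|I|+D$ neighbors in $I$. If there is no such pair, then $G$ is \emph{$(\eps,D)$-sparse}. This property is hereditary, and it persists when $\eps$ or $D$ increases. A graph with an edge is $(\eps,\bdeg(G))$-sparse for every $\eps$.

\begin{lemma}\label{lem:edges}
Let $I,J$ be independent sets in an $(\eps,D)$-sparse graph. Then at most $\eps|I||J|+D(|I|+|J|)$ pairs $(u,v)\in I\times J$ are adjacent.
\end{lemma}

\begin{proof}
Take a counterexample with $|I|+|J|$ minimum. Both sets are nonempty. They are disjoint, since a vertex of $I\cap J$ has no neighbor in $I\cup J$ and could be deleted. Deleting a vertex of $I$ lowers the bound by $\eps|J|+D$, so by minimality this vertex has more than $\eps|J|+D$ neighbors in $J$. The same argument applies to $J$. Hence $(I,J)$ is a dense pair, a contradiction.
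\end{proof}

\section{Induced path packings in graphs with no dense pair}\label{sec:sparse}

Our upper bounds for paths all come from the following statement.

\begin{theorem}\label{thm:sparse}
Let $t\ge2$, $k\ge0$, and $D\ge1$. If $G$ is $(1/\kappa,D)$-sparse and $\bp_{P_t}(G)\le k$ or $\tp_{P_t}(G)\le k$, then $\ta(G)\le60\kappa D$.
\end{theorem}

The proof has three steps.
\begin{enumerate}[label=Step \arabic*.,leftmargin=*,itemsep=1mm]
\item If a system has no hitting set of small independence number, then it has a random member that is distributed like a sparse sample of a random independent set. Two independent random sets of this kind are very likely to be anticomplete.
\item Given a weighting, the decomposition provides a partition of $V(G)$ with no heavy part. By Step~1, a set of small independence number hits all induced copies of $P_t$ that cross it. Once this set is deleted, connected crossing sets have small diameter.
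\item If there is no balanced separator of small independence number, we sample a long chain of small connected sets. Its union is crossing and has large diameter, contrary to Step~2.
\end{enumerate}

Until the end of Section~\ref{sec:separators}, $G$ is an $(\eps,D)$-sparse graph and
\[
\lambda=3D/\eps .
\]

\subsection{Robust systems}
A $b$-system in $G$ is \emph{robust} if it has no hitting set $X$ with $\alpha(X)\le\lambda$. A random member $\mathbf S$ of a $b$-system is \emph{spread} if there is a random independent set $\mathbf I$ of $G$ such that
\[
\Pr[v\in\mathbf S]=\frac b\lambda\,\Pr[v\in\mathbf I]\qquad\text{for every }v\in V(G).
\]

\begin{lemma}\label{lem:spread}
Every robust $b$-system $\cS$ has a spread random member.
\end{lemma}

\begin{proof}
A robust system is nonempty. We must show that the convex hull of the vectors $\mathbf 1_S$, for $S\in\cS$, meets the convex hull of the vectors $\frac b\lambda\mathbf 1_I$, for $I$ independent. Suppose it does not. Then there is $x\colon V(G)\to\mathbb R$ with
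\[
\min_{S\in\cS}x(S)>\frac b\lambda\max_I x(I).
\]
Replace all negative values of $x$ by $0$. The left side does not decrease. The right side does not change, because subsets of independent sets are independent. The left side is positive, so we may rescale $x$ to make it equal to $b$. Now $x(I)<\lambda$ for every independent set $I$. The set $X=\{v\mid x(v)\ge1\}$ meets every $S\in\cS$, as $|S|\le b$, and it has $\alpha(X)<\lambda$. This contradicts robustness.
\end{proof}

\begin{lemma}\label{lem:touch}
Let $\mathbf S$ and $\mathbf S'$ be independently chosen spread members of two $b$-systems. They fail to be anticomplete with probability at most $2\eps b^2$.
\end{lemma}

\begin{proof}
Let $\mathbf I$ and $\mathbf I'$ be the corresponding random sets, chosen independently. Summing the defining identity over all $v$ gives $\E|\mathbf I|\le\lambda$ and $\E|\mathbf I'|\le\lambda$. By the union bound and Lemma~\ref{lem:edges}, the probability in question is at most
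\begin{align*}
\sum_{u}\sum_{v\in N[u]}\Pr[u\in\mathbf S]\Pr[v\in\mathbf S']
&=\frac{b^2}{\lambda^2}\,\E\bigl|\{(u,v)\in\mathbf I\times\mathbf I'\mid v\in N[u]\}\bigr|\\
&\le\frac{b^2}{\lambda^2}\bigl(\eps\lambda^2+2D\lambda+\lambda\bigr).
\end{align*}
Here the last term accounts for the pairs with $u=v$. Since $2D+1\le3D=\eps\lambda$, the bound is at most $2\eps b^2$.
\end{proof}

The next two lemmas take over the roles of the two Hajebi--Spirkl lemmas used in~\cite{NR2}.

\begin{lemma}\label{lem:transversal}
Let $\cS_1,\dots,\cS_q$ be robust $b$-systems, not necessarily distinct, and suppose that $12\eps b^2q\le1$. Then there are pairwise anticomplete sets $S_1\in\cS_1,\dots,S_q\in\cS_q$.
\end{lemma}

\begin{proof}
Choose a spread member of each system, independently. For $i<j$, the event that the $i$th and $j$th sets are not anticomplete has probability at most $2\eps b^2$. It is mutually independent of all such events that involve neither index, and fewer than $2q$ events involve $i$ or $j$. As $e\cdot2\eps b^2\cdot2q\le1$, the Local Lemma applies.
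\end{proof}

\begin{lemma}\label{lem:link}
Let $\Gamma$ be a graph on $[n]$ with $m$ edges, and suppose that $\eps b^2(n+m)^2\le1$. Let $\cS$ be a robust $b$-system. For each ordered pair $(S,S')$ of anticomplete members of $\cS$, let $\cR(S,S')$ be a robust $b$-system. Then there are pairwise anticomplete $S_1,\dots,S_n\in\cS$, and sets $R_{ij}\in\cR(S_i,S_j)$ for $ij\in E(\Gamma)$ with $i<j$, such that
\begin{itemize}
\item the sets $R_{ij}$ are pairwise anticomplete; and
\item $R_{ij}$ is anticomplete to $S_l$ whenever $l\notin\{i,j\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\cR(S,S')=\cS$ when $S,S'$ are not anticomplete, and fix a spread distribution on each of the systems. Draw $S_1,\dots,S_n$ from $\cS$ independently. Given these sets, draw each $R_{ij}$ from $\cR(S_i,S_j)$ independently.

Consider two sets that are required to be anticomplete. Two sets $S_i,S_j$ are independent and spread. So are $R_{ij}$ and $S_l$ with $l\notin\{i,j\}$, once we condition on $S_i$ and $S_j$. So are two distinct sets $R_{ij},R_{i'j'}$, once we condition on $S_1,\dots,S_n$. By Lemma~\ref{lem:touch}, each requirement fails with probability at most $2\eps b^2$. Finally, $\binom{n+m}{2}\cdot2\eps b^2<1$.
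\end{proof}

\subsection{Balanced separators}\label{sec:separators}
The following lemma is the main step.

\begin{lemma}\label{lem:separator}
Let $t\ge2$ and $36\eps t^4\le1$. Let $w$ be a weighting of $G$, and let $\cA$ be a partition of $V(G)$ with no heavy part. If the system of induced copies of $P_t$ that cross $\cA$ is not robust, then there is a balanced separator $Z$ with $\alpha(Z)\le4\lambda$.
\end{lemma}

\begin{proof}
Let $X_0$ be a hitting set for this system with $\alpha(X_0)\le\lambda$, and let $G'=G-X_0$. Every heavy set crosses $\cA$. The first claim is essentially an observation from~\cite{NR3}.

\begin{claim}\label{cl:diam}
Let $K\subseteq V(G')$ be connected and cross $\cA$. Then vertices of $K$ in different parts are at distance at most $t-2$ in $G[K]$, and $G[K]$ has diameter at most $2t-4$.
\end{claim}

\begin{claimproof}
A shortest path in $G[K]$ between vertices in different parts is induced, and one of its edges joins two parts. If it had at least $t$ vertices, it would contain a crossing induced $P_t$ disjoint from $X_0$. Two vertices in the same part can be joined through a vertex of another part.
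\end{claimproof}

Suppose that the lemma fails. Then, for every $X$ with $\alpha(X)\le3\lambda$, the graph $G'-X$ has a heavy component. It is unique, and we denote it by $C(X)$. Call a set $S\subseteq V(G')$ \emph{dominant} if
\begin{itemize}
\item $S$ is connected, crosses $\cA$, and has at most $3t$ vertices; and
\item for some $X_S$ with $\alpha(X_S)\le\lambda$, the graph $G'-(N[S]\cup X_S)$ has no heavy component.
\end{itemize}

\begin{claim}
The dominant sets form a robust $3t$-system.
\end{claim}

\begin{claimproof}
Let $\alpha(X)\le\lambda$ and $C=C(X)$. By Lemma~\ref{lem:gyarfas}, there is an induced path $P=v_1\dots v_s$ in $C$ such that $C-N[P]$ has no component of weight greater than $w(G)/2$. Choose it with $s$ minimum.

If $s\ge2$, then $C-N[\{v_1,\dots,v_{s-1}\}]$ has a heavy component $C'$. This component does not contain $v_s$, but it must meet $N[v_s]$. So $P\cup C'$ is connected and heavy, and within it $v_1$ is at distance $s$ from $C'$. Claim~\ref{cl:diam} gives $s\le2t-4$. In all cases, $s\le2t$.

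Let $S$ consist of $P$ and a shortest path in $C$ from $v_1$ to a vertex of another part. By Claim~\ref{cl:diam}, $|S|\le3t$. Hence $S$ is dominant, with $X_S=X$, and $S$ avoids $X$.
\end{claimproof}

For anticomplete dominant sets $S,S'$, let $\cR(S,S')$ consist of the connected subsets of $V(G')$ that have at most $3t$ vertices and meet both $N[S]$ and $N[S']$.

\begin{claim}
Each system $\cR(S,S')$ is robust.
\end{claim}

\begin{claimproof}
Let $\alpha(X)\le\lambda$ and $C=C(X\cup X_S\cup X_{S'})$. The set $C$ is heavy and connected, and it avoids $X_S$, so it meets $N[S]$. Likewise it meets $N[S']$. By Claim~\ref{cl:diam}, a shortest path in $C$ from $N[S]$ to $N[S']$ belongs to $\cR(S,S')$. This path avoids $X$.
\end{claimproof}

Apply Lemma~\ref{lem:link} with $b=3t$, taking for $\Gamma$ the path $1,2,\dots,t$. This is allowed, since $\eps(3t)^2(2t-1)^2\le36\eps t^4\le1$. We obtain a sequence
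\[
S_1,\ R_{12},\ S_2,\ R_{23},\ \dots,\ S_t
\]
of $2t-1$ connected subsets of $V(G')$. Consecutive terms have a connected union, and nonconsecutive terms are anticomplete. Hence the union $K$ of all terms is connected, and every path in $G[K]$ from $S_1$ to $S_t$ has at least $2t-2$ edges. But $K$ crosses $\cA$, because $S_1$ does. This contradicts Claim~\ref{cl:diam}.
\end{proof}

\begin{lemma}\label{lem:decomp}
Let $t\ge2$ and $36\eps t^4\le1$. Then $\ta(G)\le20\lambda$ under each of the following assumptions.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $G$ has a tree decomposition such that, for every bag $B$, the system of $B$-rooted induced copies of $P_t$ is not robust.
\item $\bp_{P_t}(G)\le k$, where $12\eps t^2(2k+1)\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sep}, it suffices to find a balanced separator of independence number at most $4\lambda$ for a given weighting $w$. If some vertex $v$ has $w(v)\ge w(G)/2$, then $\{v\}$ will do. Otherwise we exhibit a partition $\cA$ to which Lemma~\ref{lem:separator} applies.

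In case (a), take a bag $B$ that is a balanced separator. Let $\cA$ consist of the components of $G-B$ and the one-element subsets of $B$. Every path that crosses $\cA$ is $B$-rooted, so the crossing copies of $P_t$ are not robust.

In case (b), take $\cA=\{A_1,A_2,A_3\}$ from Lemma~\ref{lem:centroid}, applied to an optimal branch decomposition. A set that crosses $\cA$ crosses the cut given by $A_1$ or the cut given by $A_2$. So there are no $2k+1$ pairwise anticomplete crossing copies of $P_t$. By Lemma~\ref{lem:transversal}, the crossing copies are not robust.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:sparse} and~\ref{thm:linear}}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
With $\eps=1/\kappa$, we have $36\eps t^4\le1$ and $12\eps t^2(2k+1)\le1$. If $\bp_{P_t}(G)\le k$, then assumption (b) of Lemma~\ref{lem:decomp} holds. If $\tp_{P_t}(G)\le k$, then assumption (a) holds, by Lemma~\ref{lem:transversal} with $q=k+1$. Thus $\ta(G)\le20\lambda=60\kappa D$.
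\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
For the upper bound, use Theorem~\ref{thm:sparse} with $D=\bdeg(G)$. For the lower bound, let $U$ induce a bipartite graph of minimum degree $\bdeg(G)$. By Lemma~\ref{lem:bags}(b), every tree decomposition has a bag containing $N(v)\cap U$ for some $v\in U$. This set is independent and has size at least $\bdeg(G)$.
\end{proof}

\section{Excluding a biclique}\label{sec:biclique}

We now bound the size of dense pairs in $K_{a,a}$-free graphs, and then give constructions for the lower bounds. Throughout this section, $a\ge2$ and $0<\eps\le1$.

\subsection{Dense pairs in $K_{a,a}$-free graphs}
The first bound is the counting argument of Kővári, Sós, and Turán~\cite{KST}.

\begin{lemma}\label{lem:kst}
Every $K_{a,a}$-free graph is $(\eps,a+\eps^{1-a})$-sparse.
\end{lemma}

\begin{proof}
Suppose that $(I,J)$ is a dense pair with $n=|I|\le|J|$. A vertex of $J$ has $d>\eps n+\eps^{1-a}+a$ neighbors in $I$. It is therefore adjacent to all of a uniformly random $a$-subset of $I$ with probability
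\[
\binom da\Big/\binom na\ge\Bigl(\frac{d-a}{n}\Bigr)^a\ge\Bigl(\eps+\frac{\eps^{1-a}}n\Bigr)^a\ge\frac an .
\]
So some $a$-subset of $I$ has at least $a|J|/n\ge a$ common neighbors in $J$. These vertices give an induced $K_{a,a}$.
\end{proof}

The second bound is polynomial in $a$. For $j\ge0$, let $N_j=4\binom{a+j}{a}$.

\begin{lemma}\label{lem:avoid}
Let $j\ge1$, and let $I,Y$ be disjoint independent sets in a $K_{a,a}$-free graph, with $|Y|\ge N_j$. Then fewer than $2(a+j)$ vertices of $I$ have fewer than $N_{j-1}$ non-neighbors in $Y$.
\end{lemma}

\begin{proof}
We may assume $|Y|=N_j$. Suppose that $X\subseteq I$ consists of $2(a+j)$ such vertices. As $N_{j-1}=\frac j{a+j}N_j$, each of them has more than $\frac a{a+j}N_j$ neighbors in $Y$. So the vertices of $Y$ have at least $2a$ neighbors in $X$ on average. By convexity, some $a$-subset of $X$ has at least
\[
N_j\binom{2a}{a}\Big/\binom{2a+2j}{a}=4\prod_{s=1}^a\frac{1+j/s}{1+2j/(a+s)}
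\]
common neighbors in $Y$. Each factor is nondecreasing in $j$, since $1/s\ge2/(a+s)$. For $j=1$, the right side equals
\[
4(a+1)\cdot\frac{(a+1)(a+2)}{(2a+1)(2a+2)}>a .
\]
We again obtain an induced $K_{a,a}$.
\end{proof}

A \emph{$p$-pattern} is a bipartite graph with a bipartition $(P,Q)$ such that $|P|\le p$, every vertex of $Q$ has degree one or two, and no five vertices of $Q$ have the same neighborhood. Let
\[
D(a,p,\eps)=\frac{8p^3}{\eps}\binom{a+p-1}{a}.
\]

\begin{lemma}\label{lem:embed}
Let $p\ge2$ and $D=D(a,p,\eps)$, and let $G$ be a $K_{a,a}$-free graph that is not $(\eps,D)$-sparse. Then every tree decomposition of $G$ has a bag $B$ such that every $p$-pattern, with bipartition $(P,Q)$, has an induced copy in $G$ with $P\subseteq B$.
\end{lemma}

\begin{proof}
Let $(I,J)$ be an $(\eps,D)$-dense pair. Apply Lemma~\ref{lem:bags}(b) to $I\cup J$. By symmetry, we may assume that some $v\in J$ has $A=N(v)\cap I$ contained in a bag $B$. Note that $|A|>D$.

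Call a pair $(x,x')\in A^2$ \emph{bad} if $x$ and $x'$ have fewer than $N_{p-1}$ common neighbors in $J$. No pair $(x,x)$ is bad, since $D\ge N_{p-1}$.

\begin{claim}
There is a set $U\subseteq A$ with $|U|\ge\eps D/2$ that contains at most $|U|^2/(2p^2)$ bad pairs.
\end{claim}

\begin{claimproof}
Choose $y\in J$ uniformly at random. Let $U=N(y)\cap A$, and let $\beta$ be the number of bad pairs in $U^2$. Put $\theta=\eps+D/|J|$. Then $\E|U|^2\ge(\E|U|)^2\ge\theta^2|A|^2$. Since $\theta^2\ge4\eps D/|J|$ and $\eps D\ge p^2N_{p-1}$, we also have
\[
\E\beta\le\frac{|A|^2N_{p-1}}{|J|}\le\frac{\theta^2|A|^2}{4p^2}.
\]
So for some $y$ we have $|U|^2-2p^2\beta\ge\theta^2|A|^2/2\ge\eps^2D^2/2$. This gives both assertions.
\end{claimproof}

Choose $x_1,\dots,x_p\in U$ uniformly and independently. The probability that $(x_i,x_j)$ is bad for some $i<j$ is less than $1/4$. For each $R\subseteq[p]$ with $|R|\in\{1,2\}$, let
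\[
Y_R=\{y\in J\mid y\text{ is adjacent to $x_i$ exactly when }i\in R\}.
\]

Fix $R$, and reveal the vertices $x_i$ with $i\in R$. Unless they form a bad pair, they have a set $Y$ of at least $N_{p-1}$ common neighbors in $J$. Now reveal the remaining vertices one at a time, and delete the neighbors of each from $Y$. There are at most $p-1$ steps. Suppose that $|Y|\ge N_{p-r}$ before step $r$. By Lemma~\ref{lem:avoid}, we have $|Y|\ge N_{p-r-1}$ after it, except with probability at most $2(a+p-1)/|U|$. If no step fails, then $|Y_R|\ge N_0=4$.

There are at most $p^2$ sets $R$, and $\binom{a+p-1}{a}\ge a+p-1$. So the probability that some step fails for some $R$ is at most
\[
\frac{2p^3(a+p-1)}{|U|}\le\frac{4p^3(a+p-1)}{\eps D}\le\frac12 .
\]
Hence there is a choice for which $|Y_R|\ge4$ for all $R$. The vertices $x_i$ are distinct, as each $Y_{\{i\}}$ is nonempty. Given a pattern, map $P$ injectively into $\{x_1,\dots,x_p\}$, and map the vertices of $Q$ to distinct vertices of the sets $Y_R$ that correspond to their neighborhoods. The copy is induced, because $I$ and $J$ are independent.
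\end{proof}

\subsection{Lower bounds}

\begin{lemma}\label{lem:random}
Let $t\ge2$ and $k\ge0$ be such that $h\ge2$. Suppose that an integer $n$ and a real $q\in(0,1)$ satisfy
\[
qn\ge32,\qquad n^2q^a\le\tfrac12,\qquad n^2(1-q)^{(h-1)^2/h}\le\tfrac12 .
\]
Then $\zeta(a,t,k)>n/4$.
\end{lemma}

\begin{proof}
Let $G$ be a random bipartite graph with sides $V_1,V_2$ of size $n$ and edge probability $q$. We consider three events.
\begin{itemize}[itemsep=1mm]
\item $G$ contains $K_{a,a}$. This has probability at most $(n^2q^a)^a\le1/4$.
\item $G$ contains $k+1$ pairwise anticomplete induced paths, each with $2\lfloor t/2\rfloor$ vertices. List each path starting from its end in $V_1$. The paths are then determined by a sequence of $h$ vertices in each side, and at least $h^2-(2h-1)$ prescribed pairs are nonadjacent. So the probability is at most $n^{2h}(1-q)^{(h-1)^2}\le2^{-h}\le1/4$.
\item Some $U_1\subseteq V_1$ and $U_2\subseteq V_2$, both of size at least $n/4$, are anticomplete. This has probability at most $4^ne^{-qn^2/16}\le(4/e^2)^n<1/4$.
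\end{itemize}
Fix $G$ for which none of them occurs. Then $G$ is $K_{a,a}$-free, and the decomposition with a single bag shows that $\tp_{P_t}(G)\le k$.

Suppose that $\ta(G)\le n/4$. By Lemma~\ref{lem:bags}(a), there is a set $X$ with at most $n/4$ vertices in each side such that each component of $G-X$ has at most $n/2$ vertices of $V_1$. Some union of components has between $n/4$ and $n/2$ vertices of $V_1$: take a single component if one is large enough, and otherwise add components greedily. The other components together also have at least $n/4$ vertices of $V_1$. One of these two groups has at least $3n/8$ vertices of $V_2$. So the third event occurs, a contradiction.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Upper bounds.}
Let $G$ be $K_{a,a}$-free with $\tp_{P_t}(G)\le k$. Lemma~\ref{lem:kst} and Theorem~\ref{thm:sparse} give
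\[
\ta(G)\le60\kappa(a+\kappa^{a-1})\le120\kappa^a .
\]
The disjoint union of $k+1$ copies of $P_t$ is an $h$-pattern, with $P$ consisting of the vertices in even positions. If $G$ were not $(1/\kappa,D(a,h,1/\kappa))$-sparse, then by Lemma~\ref{lem:embed} every tree decomposition would have a bag meeting $k+1$ pairwise anticomplete induced copies of $P_t$. So Theorem~\ref{thm:sparse} applies, and it gives the second bound in (i).

The upper bounds in (ii) and (iii) follow from (i). For (iv), let $M=\binom{a+h}{a}$. We have $\kappa=O(h^4)$ and $h^2\le2M$, so $\zeta=O(h^{11}M)=O(M^7)$.

\smallskip
\emph{Lower bound in \textup{(ii)}.}
Let $a$ be large and $\gamma=(h-1)^2/(2h)$. Put $q=1-(h\ln a)/a$ and $n=\lfloor\frac12(1-q)^{-\gamma}\rfloor$. The first and third conditions of Lemma~\ref{lem:random} clearly hold. The second holds because $q^a\le a^{-h}$ and $n^2\le a^{2\gamma}/4\le a^h/4$.

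\smallskip
\emph{Lower bound in \textup{(iii)}.}
Let $a\ge3$ and let $h$ be large. Put $q=(4a\ln h)/h$ and $n=\lfloor\frac12q^{-a/2}\rfloor$. The second condition is immediate, and the first holds because $a\ge3$. For the third, note that $(h-1)^2/h\ge h/4$, that $(1-q)^{h/4}\le h^{-a}$, and that $n^2\le h^a/4$.

\smallskip
\emph{Lower bound in \textup{(iv)}.}
As $\zeta\ge1$, we may assume that $M$ exceeds a large absolute constant. Suppose first that $a\le h$ and $a<32$, so that $M\le(2h)^{32}$. A wall with fewer than $2h\le(k+1)t$ vertices has $\tp_{P_t}\le k$. It is bipartite, so its tree-independence number is at least half its treewidth. Hence $\zeta=\Omega(\sqrt h)=\Omega(M^{1/64})$.

In the remaining cases, let $m=\min\{a,h\}$, $r=\max\{a,h\}/m$, and $\sigma=1/(2\sqrt r)$. Then $M\le(2er)^m$. Using $16r^2\ge2er$ and $2\sqrt r\ge\ln(2er)$, we get
\[
\sigma^m\le M^{-1/4}\qquad\text{and}\qquad(1-\sigma)^{rm}\le e^{-m\sqrt r/2}\le M^{-1/4}.
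\]
Put $q=\sigma$ if $a\le h$, and $q=1-\sigma$ otherwise. Then $q^a\le M^{-1/4}$ and $(1-q)^{h/4}\le M^{-1/16}$. So $n=\lfloor M^{1/32}/2\rfloor$ satisfies the last two conditions of Lemma~\ref{lem:random}.

It remains to check that $qn\ge32$. If $a>h$, then $q\ge1/2$ and $n$ is large. If $32\le a\le h$, then $q\ge h^{-1/2}$, and $M\ge(h/32)^{32}$ gives $n\ge h/64-1$. Moreover, $h$ is large because $M\le4^h$. Thus $\zeta>n/4=\Omega(M^{1/32})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:branch}]
The bound $120\kappa^a$ follows as before. For the other bound, by Theorem~\ref{thm:sparse} it is enough to show that $G$ is $(1/\kappa,D(a,3h,1/\kappa))$-sparse. Suppose not. By Lemma~\ref{lem:embed}, $G$ contains an induced copy of the graph obtained from $K_{3h}$ by subdividing every edge once.

Take any branch decomposition of $G$. Give weight $1$ to the $3h$ branch vertices and weight $0$ to all other vertices. The heaviest part in Lemma~\ref{lem:centroid} defines a displayed cut with at least $h\ge k+1$ branch vertices on each side. So there are $k+1$ disjoint groups of $\lfloor t/2\rfloor+1$ branch vertices, each meeting both sides.

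Join the vertices of each group into a path through subdivision vertices. These paths are induced and pairwise anticomplete. Each has at least $t$ vertices and crosses the cut, so each contains a crossing copy of $P_t$. Thus $\bp_{P_t}(G)>k$, a contradiction.
\end{proof}

\para{Consequences}
For $P_7$-free graphs we use the following theorem.

\begin{theorem}[Scott, Seymour, and Spirkl~\cite{SSS}]\label{thm:SSS}
For every forest $F$ and $\tau\in(0,1)$ there is $\delta\in(0,1)$ with the following property. Every $F$-free bipartite graph with bipartition $(I,J)$ and at most $(1-\tau)|I||J|$ edges has anticomplete sets $I'\subseteq I$ and $J'\subseteq J$ with $|I'|\ge\delta|I|$ and $|J'|\ge\delta|J|$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:Pt}]
The first assertion is Theorem~\ref{thm:main}(ii) with $k=0$. If $t\ge8$, then $(h-1)^2/(2h)\ge9/8$, so no linear bound holds.

It remains to treat $t=7$, which covers all smaller $t$. Let $\delta$ be given by Theorem~\ref{thm:SSS} for $F=P_7$ and $\tau=1/\kappa$. Suppose that a $(P_7,K_{a,a})$-free graph has a $(1/\kappa,a/\delta)$-dense pair $(I,J)$. Exchange edges and non-edges between $I$ and $J$. The resulting bipartite graph is again $P_7$-free, since $P_7$ is connected and this operation turns the path $1234567$ into the path $3614725$. It has at most $(1-\tau)|I||J|$ edges, and $|I|,|J|>a/\delta$. So Theorem~\ref{thm:SSS} gives an induced $K_{a,a}$ in the original graph, a contradiction. Theorem~\ref{thm:sparse} now yields $\zeta(a,7,0)\le60\kappa a/\delta$.
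\end{proof}

The exponents in Theorem~\ref{thm:main}(ii) and (iii) still differ by a factor of about two. We leave this gap open.

\begin{question}
For fixed $t\ge8$, does $\log\zeta(a,t,0)/\log a$ converge as $a\to\infty$, and if so, to what limit?
\end{question}

\section{Finite families}\label{sec:families}

In this section we prove Theorem~\ref{thm:dichotomy}. Let $T_\ell$ be the subdivided claw with three legs of $\ell$ edges each. We say that a graph \emph{avoids} a wall $W$ if none of its induced subgraphs is the line graph of a subdivision of $W$.

\subsection{Excluding a subdivided multiclaw}
For anticomplete sets $S,S'$, an \emph{$(S,S')$-path} is an induced path from $S$ to $S'$ whose interior is disjoint from $S\cup S'$. We use the following result as a black box.

\begin{theorem}[Hajebi and Spirkl~{\cite[Section~3]{HS}}]\label{thm:HS}
For every $F\in\mathbb S$ and every wall $W$ there is an integer $b_0$ with the following property. Let $G$ be an $F$-free graph that avoids $W$, and let $c,d$ be positive integers. Suppose that every $b_0$-system in $G$ has
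\begin{itemize}
\item a hitting set of independence number at most $c$; or
\item anticomplete members $S,S'$ such that some $Y\subseteq V(G)\setminus(S\cup S')$ with $\alpha(Y)\le d$ meets every $(S,S')$-path.
\end{itemize}
Then $\ta(G)\le10c+5d$.
\end{theorem}

We verify its hypothesis with $c$ and $d$ linear in $D$.

\begin{proposition}\label{prop:claw}
For every $F\in\mathbb S$ and every wall $W$ there are $\eps_0,C_0>0$ such that, for all $D\ge1$, every $(\eps_0,D)$-sparse $F$-free graph $G$ that avoids $W$ has $\ta(G)\le C_0D$.
\end{proposition}

\begin{proof}
Let $\ell\ge\max\{3,|V(F)|\}$, so that $F$ is an induced subgraph of the disjoint union of $\ell$ copies of $T_\ell$. Let $b_0$ be given by Theorem~\ref{thm:HS} for $T_\ell$ and $W$. Put $p=3\ell+1$ and $b=\max\{b_0,p\}$. By Ramsey's theorem, there is $n$ such that every coloring of the edges of $K_n$ with $b^2$ colors has a monochromatic $K_{2p}$. Set $\eps_0=1/(12b^2n^4)$ and $\lambda=3D/\eps_0$.

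By Lemma~\ref{lem:transversal}, the induced copies of $T_\ell$ are not robust. Deleting a hitting set of independence number at most $\lambda$ lowers $\ta$ by at most $\lambda$. So we may assume that $G$ is $T_\ell$-free.

A \emph{leg} at a vertex $x$ is a set $V(P)\setminus\{x\}$, where $P$ is an induced path with $\ell$ edges that starts at $x$. No three legs at $x$ are pairwise anticomplete. By Lemma~\ref{lem:transversal}, they have a hitting set $L_x$ with $\alpha(L_x)\le\lambda$. For distinct nonadjacent vertices $x,x'$, let $\cR(x,x')$ consist of the interiors of the induced $x$--$x'$ paths with at most $\ell$ edges.

\begin{claim}
Every robust $b$-system $\cS$ has anticomplete members $S,S'$ such that no $\cR(x,x')$ with $x\in S$ and $x'\in S'$ is robust.
\end{claim}

\begin{claimproof}
Suppose not. For each ordered pair $(S,S')$ of anticomplete members, let $\cR(S,S')$ be a robust system $\cR(x,x')$ with $x\in S$ and $x'\in S'$. Apply Lemma~\ref{lem:link} with $\Gamma=K_n$.

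Number the vertices of each $S_i$ by distinct elements of $[b]$. For $i<j$, color $ij$ by the numbers of the two vertices $x\in S_i$ and $x'\in S_j$ that define $\cR(S_i,S_j)$. Take $2p$ indices that span a monochromatic clique. Let $I$ be the first $p$ of them and $J$ the last $p$. There are then vertices $x_i\in S_i$, for $i\in I\cup J$, such that $R_{ij}\in\cR(x_i,x_j)$ for all $i\in I$ and $j\in J$.

These vertices and these sets $R_{ij}$ induce a subdivision of $K_{p,p}$ in which every edge is subdivided at least once. Since $T_\ell$ is a subgraph of $K_{p,p}$, this subdivision contains an induced $T_\ell$, a contradiction.
\end{claimproof}

Let $S,S'$ be as in the claim. For each $(x,x')\in S\times S'$, take a hitting set for $\cR(x,x')$ of independence number at most $\lambda$. Let $Y$ be the union of these sets and of the sets $L_x$ for $x\in S$, with the vertices of $S\cup S'$ removed. Then $\alpha(Y)\le(b^2+b)\lambda$.

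An $(S,S')$-path with at most $\ell$ edges has its interior in some $\cR(x,x')$. The interior of a longer one contains a leg at a vertex of $S$. So $Y$ meets every $(S,S')$-path. Theorem~\ref{thm:HS} therefore applies with $c=\lceil\lambda\rceil$ and $d=\lceil(b^2+b)\lambda\rceil$, both of which are $O(D)$.
\end{proof}

Every $F\in\mathbb S$ is a $|V(F)|$-pattern whose side $P$ meets every component. Indeed, in each component take a nonempty color class that contains the vertex of degree three, if there is one. By Lemma~\ref{lem:embed}, every $(F,K_{a,a})$-free graph is $(\eps_0,D(a,|V(F)|+1,\eps_0))$-sparse. Together with Proposition~\ref{prop:claw}, this gives a polynomial bound in~\cite[Theorem~1.4]{HS}.

\begin{corollary}\label{cor:HS}
Fix a nonempty $F\in\mathbb S$ and a wall $W$. Every $(F,K_{a,a})$-free graph that avoids $W$ has tree-independence number $O(a^{|V(F)|})$.
\end{corollary}

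\subsection{Proof of Theorem~\ref{thm:dichotomy}}

\begin{proof}
Clearly (4) implies (1). We show that (2) implies (3) and (4), and that (1) and (3) both fail if (2) fails.

\medskip
\emph{Suppose that \textup{(2)} holds.}
Let $\ell=\max\{2,|V(F_1)|,|V(F_2)|\}$. Let $H_1=T_\ell$, and let $H_2$ be the line graph of $T_\ell$. Every component of $F_i$ is an induced subgraph of $H_i$. Choose a wall $W$ that has $T_\ell$ as a subgraph. Every subdivision of $W$ also has $T_\ell$ as a subgraph, so $H_2$-free graphs avoid $W$. Let $\eps_0,C_0$ be given by Proposition~\ref{prop:claw} for $T_\ell$ and $W$. Put
\[
b=3\ell+1\qquad\text{and}\qquad\eps=\frac{\min\{\eps_0,\,1/(36b^4)\}}{k+1}.
\]

\begin{claim}\label{cl:family}
If $G$ is $(\eps,D)$-sparse and $\tp_{\cH}(G)\le k$, then $\ta(G)\le20\lambda+C_0D$, where $\lambda=3D/\eps$.
\end{claim}

\begin{claimproof}
Suppose first that neither the induced copies of $H_1$ nor those of $H_2$ are robust. Delete a hitting set for both systems of independence number at most $2\lambda$. Proposition~\ref{prop:claw} applies to what remains, so $\ta(G)\le2\lambda+C_0D$.

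Now suppose that the induced copies of $H_i$ are robust, for some $i\in\{1,2\}$. Let $B$ be a bag of a tree decomposition that witnesses $\tp_{\cH}(G)\le k$. Assume that the $B$-rooted induced copies of $P_\ell$ are robust as well. Lemma~\ref{lem:transversal} then gives $k+1$ such paths and $(k+1)(\ell-1)$ copies of $H_i$, all pairwise anticomplete.

Each of the paths contains a $B$-rooted copy of a fixed path component of $F_i$. The remaining components can be found in distinct copies of $H_i$. This gives $k+1$ pairwise anticomplete $B$-rooted induced copies of $F_i$, a contradiction. So Lemma~\ref{lem:decomp}(a) applies with $t=\ell$, and $\ta(G)\le20\lambda$.
\end{claimproof}

The bound in Claim~\ref{cl:family} is $O((k+1)D)$. Taking $D=\bdeg(G)$ proves (3).

For (4), let $p=(k+1)\ell$. The disjoint union of $k+1$ copies of $F_1$ is a $p$-pattern whose side $P$ meets every copy. By Lemma~\ref{lem:embed}, a $K_{a,a}$-free graph $G$ with $\tp_{\cH}(G)\le k$ is $(\eps,D(a,p,\eps))$-sparse. Hence $\ta(G)=O\bigl((k+1)^5\binom{a+p}{a}\bigr)$. Finally,
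\[
\binom{a+p}{a}=\prod_{s=1}^a\Bigl(1+\frac{(k+1)\ell}s\Bigr)\le\binom{a+k+1}{a}^{\ell}
\qquad\text{and}\qquad\binom{a+k+1}{a}\ge k+2 ,
\]
which proves (4).

\medskip
\emph{Suppose that \textup{(2)} fails.}
Let $\ell\ge1$ bound the number of vertices of every member of $\cH$. Take a large wall $W$, and obtain $W'$ by replacing each edge with a path of length $4\ell$. If no member of $\cH\cap\mathbb S$ has a path component, let $G=W'$, and call its vertices of degree three \emph{knots}. Otherwise no member of $\cH\cap\mathbb L$ has a path component. In that case let $G$ be the line graph of $W'$, and call its triangles \emph{knots}.

In both cases $G$ is subcubic and $K_{2,2}$-free, and it has $W$ as a minor. So $\bdeg(G)\le3$, while $\ta(G)$ is at least a quarter of the treewidth of $W$. It remains to show that $\tp_{\cH}(G)\le1$.

Distinct knots are at distance at least $4\ell-1$. Let $B_0$ be the set of vertices at distance at least $\ell$ from every knot. For each knot $K$, let $B_K$ be the set of vertices at distance at most $\ell$ from $K$. These sets form a tree decomposition on a star with central bag $B_0$.

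An induced subgraph of $G$ with at most $\ell$ vertices lies in $\mathbb S$ in the first case and in $\mathbb L$ in the second. Each of its components is a path or contains a knot. Hence every component of an induced copy of a member of $\cH$ contains a knot, and lies within distance $\ell-1$ of that knot. Such a copy misses $B_0$, and it meets $B_K$ only if it contains $K$. So no bag meets two disjoint copies, as required.
\end{proof}

\para{AI disclosure}
This paper was written by an AI system, Claude. Its proofs have not been independently refereed.

\end{document}
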